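\documentclass[aps,pra,onecolumn,notitlepage,amssymb]{revtex4-2}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Reseeded LFSR based RNG with optimal true-randomness rate for QKD applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear-feedback shift registers (LFSRs) are a cheap way to choose the states sent in quantum key distribution (QKD), but statistical tests do not show that they are safe for this purpose. We give an LFSR based generator that provably is. The register is reloaded with true random bits after each block of pulses and chooses the bit, basis and intensity of every pulse. It replaces a perfect generator in any prepare-and-measure protocol that uses only the settings of detected pulses, with the same key length and with composable security against unbounded coherent attacks. If at most a fraction $q$ of each block is detected, it needs asymptotically $\chi+q\log|\X|$ true random bits per pulse, where $\chi$ is the Holevo information of the source and $\X$ is the set of settings. For BB84 with weak laser pulses this rate is exactly optimal among all generators that can be substituted in this way. At mean photon number $0.1$ and 20 dB loss, a 1620-bit register uses under $0.2$ true bits per pulse instead of $2$. We also show that no protocol with laser pulses extracts more than $\eta$ secret bits per true random bit at transmittance $\eta$. Our generator approaches this limit for weak pulses and high loss.
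\end{abstract}

\maketitle

\section{Introduction}

Security proofs for QKD assume that Alice chooses the setting of each pulse with fresh true random bits. BB84 takes two such bits per pulse, and its decoy-state version takes more. This demand grows with the clock rate, although almost all pulses are lost on the way to Bob. It is therefore tempting to use a pseudo-random number generator, and the LFSR is the cheapest one to build on a field-programmable gate array (FPGA).

Chandravanshi \emph{et al.} \cite{source} drove the four laser diodes of a BB84 transmitter with the XOR of two LFSRs, of lengths $(128,129)$ or $(127,131)$. They judged the output adequate because it passed the NIST test suite. Their question, how little randomness and hardware suffice for the transmitter, is the subject of this paper. Their criterion has to be replaced, however. We show below that a generator with a fixed short seed supports only a few bits of unconditionally secure key, whatever tests it passes.

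In this work we show that an LFSR is sufficient if it is reseeded at the right rate, and we determine that rate. The physical reason is that most weak pulses are empty. If an empty pulse is not reported as detected, its setting affects neither Eve nor the key. Alice does not know which pulses are empty, but a suitable linear code lets her save their randomness without knowing. For the four-diode transmitter with mean photon number $\mu$ and detected fraction $q\le e^{-\mu}$, the optimal number of true random bits per pulse is
\begin{equation}
R^*(q)=\chi(\mu)+2q,\qquad \chi(\mu)=\mu-\mu^2/4+O(\mu^3).
\end{equation}
To our knowledge, earlier ways of saving randomness in BB84 with information-theoretic security still spend at least one true bit per pulse.

Section \ref{sec:method} describes the generator, the test it must pass, the analytical tools and earlier work. Section \ref{sec:results} proves security and optimality, gives register sizes, and applies the results to QKD. Section \ref{sec:outlook} lists limitations and open directions, and Section \ref{sec:conclusion} concludes. Logarithms are to base two, and the trace distance is $\frac12\|\cdot\|_1$.

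\section{Methodology}\label{sec:method}

\subsection{Working of the reseeded LFSR}

A fixed table converts $b$ bits into a setting $x$ from a finite set $\X$. Uniform bits give $x$ the probability $p(x)>0$ prescribed by the protocol. Setting $x$ produces a pulse in the state $\rho_x$, and the pulses are in a product state given their settings. A block of $N$ pulses needs a string $u\in\F_2^L$ with $L=bN$. We write $\rho_u$ for the state of the block and $x_D(u)$ for its settings on a set of positions $D$.

The generator has a register of length $k$, with $2\le k<L$, and works as follows.
\begin{enumerate}
\item \emph{Once:} draw a uniformly random irreducible polynomial $g(z)=z^k+\sum_{i<k}g_iz^i$ over $\F_2$ (the taps) and a uniform mask $v\in\F_2^L$. Put $\gamma=(g,v)$.
\item \emph{For each block:} load $k$ fresh, private, true random bits $c_0,\dots,c_{k-1}$. Extend them to $c\in\F_2^L$ by $c_{t+k}=\sum_{i<k}g_ic_{t+i}$, and output $u=c\oplus v$.
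\end{enumerate}
Given $\gamma$, the blocks are independent and uniform on a coset $C_g+v$ of a $k$-dimensional code $C_g$. The running cost is $k/N$ true bits per pulse.

\subsection{Testing the settings against an eavesdropper}\label{sec:test}

In place of a statistical suite we use the following test, with $B$ blocks and a quota $m$. A tester with unlimited quantum memory and computing power receives all $n=NB$ pulses. For $j=1,\dots,B$ in turn, she names a set $D_j$ of at most $m$ positions in block $j$ and is told the settings there. We call this \emph{opening} the block. Each choice may depend on any measurement of the pulses and on earlier answers. Finally she outputs a bit.

Let $\Delta$ be the largest difference between her probabilities of output $1$ when the settings come from the generator and when they are independent with law $p$. In upper bounds on $\Delta$ we may take $|D_j|=m$, because she can ignore answers.

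Call a protocol \emph{$m$-sparse} if it has three properties:
\begin{itemize}
\item[(i)] Alice's settings are drawn independently with law $p$.
\item[(ii)] A set $D_j$ is announced for each block in turn, and Alice uses or reveals settings of that block only afterwards, and only on $D_j$.
\item[(iii)] She aborts if $|D_j|>m$.
\end{itemize}
Normally $D_j$ is Bob's list of detections. Standard decoy-state BB84, for example that of Ref.~\cite{lim}, uses only the settings of detected pulses. Omitting announcements about other pulses cannot help Eve. Adding rule (iii) does not weaken security either, since it is a public event and aborted runs produce no key.

\subsection{Analytical approach}

\subsubsection*{Quantities describing the source}

Let $\bar\rho=\sum_xp(x)\rho_x$. The Holevo information is $\chi=\sum_xp(x)D(\rho_x\|\bar\rho)$. For $0<s\le\frac12$ put $\alpha=1/(1-s)$ and
\begin{equation}\label{eq:Z}
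Z_s=\inf_\sigma\Big(\sum_xp(x)\,\|\sigma^{-s/2}\rho_x\sigma^{-s/2}\|_\alpha^\alpha\Big)^{1/\alpha},
\end{equation}
where $\sigma$ ranges over full-rank states on the support of $\bar\rho$. Then $s^{-1}\log Z_s$ is the sandwiched R\'enyi information of order $\alpha$. It tends to $\chi$ as $s\to0$, because the sandwiched divergence is at least the relative entropy and converges to it as $\alpha\downarrow1$ \cite{ml}.

We treat finite-dimensional sources and phase-randomized laser pulses. The latter contain $\nu$ photons, in a mode fixed by $x$, with probability $P_\nu(\mu_x)=e^{-\mu_x}\mu_x^\nu/\nu!$. They reduce to finite dimension as follows. Replace the part with $\nu>\nu_0$ by a classical flag. If the flag contains $x$, the tester can rebuild the true pulse, and we use this source for upper bounds on $\Delta$. If the flag is blank, she can produce it from the true pulse, and we use this source for lower bounds. Both Holevo informations are within $\Pr[\nu>\nu_0]\log|\X|$ of $\chi$. For lasers, $Z_s$ means the infimum of \eqref{eq:Z} over $\nu_0$ for the first source.

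With the four BB84 polarizations, the $\nu$-photon states span a space of dimension at most $d_\nu=\min(\nu+1,4)$. Give this space the weight $w_\nu$ in $\sigma$, spread uniformly. The sum in \eqref{eq:Z} is then at most $\sum_\nu (d_\nu/w_\nu)^{\alpha-1}\E_xP_\nu(\mu_x)^\alpha$, plus a flag term. Optimizing the weights and letting $\nu_0\to\infty$ gives
\begin{equation}\label{eq:Zlaser}
Z_s\le\sum_{\nu\ge0}d_\nu^{\,s}\big(\E_xP_\nu(\mu_x)^\alpha\big)^{1/\alpha}.
\end{equation}

The \emph{four-diode source} has one intensity $\mu$ and four equally likely polarization angles $\theta\in\{0,\frac\pi4,\frac\pi2,\frac{3\pi}4\}$. In the circular basis its $\nu$-photon state has amplitudes $2^{-\nu/2}\binom\nu j^{1/2}e^{i(\nu-2j)\theta}$. Averaging over $\theta$ keeps only the matrix elements with $j\equiv j'\pmod4$. The average $\nu$-photon state $\bar\rho_\nu$ therefore has eigenvalues $\lambda_{\nu,r}$, and
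\begin{equation}\label{eq:chi}
\chi(\mu)=-\sum_\nu P_\nu(\mu)\sum_{r=0}^3\lambda_{\nu,r}\log\lambda_{\nu,r},\qquad
\lambda_{\nu,r}=2^{-\nu}\!\!\sum_{j\equiv r\ (\mathrm{mod}\ 4)}\!\binom\nu j .
\end{equation}
For example, $\chi(0.1)\approx0.098$ and $\chi(0.5)\approx0.443$.

\subsubsection*{Two lemmas}

Put $\delta=2L\,2^{-k}$. Let $r_\gamma(u)=2^{L-k}\,\mathbf 1[u\in C_g+v]$ be the density of one output block with respect to the uniform law. Below, $\E_u$ is always the uniform average. The first lemma is the known small-bias property of random taps \cite{aghp,krawczyk}, in the form we need.

\begin{lemma}\label{lem:fourier}
For every function $f$ from $\F_2^L$ to a Hilbert space,
\[
\E_\gamma\big\|\E_u(r_\gamma(u)-1)f(u)\big\|^2\le\delta\,\E_u\|f(u)\|^2 .
\]
\end{lemma}

\begin{proof}
Identify $y\in\F_2^L$ with the polynomial $\sum_ty_tz^t$. The dual code $C_g^\perp$ is spanned by the shifts $z^tg(z)$ with $0\le t<L-k$, so $y\in C_g^\perp$ exactly when $g$ divides $y$. A nonzero $y$ has at most $L/k$ irreducible factors of degree $k$. There are at least $2^k/(2k)$ irreducible polynomials of that degree \cite{shoup}. Hence $\Pr_g[y\in C_g^\perp]\le\delta$.

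Since $r_\gamma(u)=\sum_{y\in C_g^\perp}(-1)^{y\cdot(u+v)}$, the vector inside the norm is $\sum_{y\in C_g^\perp\setminus\{0\}}(-1)^{y\cdot v}\hat f(y)$, where $\hat f(y)=\E_u(-1)^{y\cdot u}f(u)$. Averaging its squared norm over $v$ removes the cross terms. Averaging over $g$ and using Parseval's identity gives the claim.
\end{proof}

The second lemma allows an opening that is chosen after a quantum measurement.

\begin{lemma}\label{lem:cover}
Let $\omega_u$, $u\in\F_2^L$, be finite-dimensional states supported in the support of a state $\tau$, and put
\[
A=\big(\E_u\|\tau^{-s/2}\omega_u\tau^{-s/2}\|_\alpha^\alpha\big)^{1/\alpha}.
\]
Let $f_1,\dots,f_T$ be functions of $u$, each with at most $V$ values. A tester knows $\gamma$, receives $\omega_u$, chooses $t$ by any quantum instrument, learns $f_t(u)$, and outputs a bit. Averaged over $\gamma$, her advantage in telling $u$ uniform on $C_g+v$ from $u$ uniform on $\F_2^L$ is at most $(\delta TV)^sA$.
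\end{lemma}

\begin{proof}
We work on the support of $\tau$. For each $\gamma$, the choice of $t$ is described by a measurement $\{F_t^\gamma\}$. Choosing $t$ and then outputting $1$ on the answer $z$ is described by an operator $G^\gamma_{t,z}$ with $0\le G^\gamma_{t,z}\le F^\gamma_t$. Put $G_u^\gamma=\sum_tG^\gamma_{t,f_t(u)}$, so that $0\le G^\gamma_u\le I$. The signed advantage is
\[
\E_u\tr\omega_uM_u,\qquad M_u=\E_\gamma\big[(r_\gamma(u)-1)G_u^\gamma\big].
\]
For each $u$ we have $\E_\gamma r_\gamma(u)=1$. Thus $M_u$ is a difference of two operators between $0$ and $I$, and $\|M_u\|_\infty\le1$.

Use the inner product $\langle X,Y\rangle=\tr X^\dagger\tau^{1/2}Y\tau^{1/2}$, with norm $\|\cdot\|_\tau$. If $0\le G\le I$, then $\|G\|_\tau^2\le\tr\tau G$. Therefore, for every $\gamma$,
\begin{equation}\label{eq:G}
\sum_{t,z}\|G^\gamma_{t,z}\|_\tau^2\le V\sum_t\tr\tau F_t^\gamma=V .
\end{equation}
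Let $\Sigma=\E_u\|M_u\|_\tau^2$. Expanding one of the two factors $M_u$ gives
\[
\Sigma=\E_\gamma\sum_{t,z}\big\langle G^\gamma_{t,z},Y^\gamma_{t,z}\big\rangle,\qquad
Y^\gamma_{t,z}=\E_u\,(r_\gamma(u)-1)\,\mathbf 1[f_t(u)=z]\,M_u .
\]
The function $u\mapsto\mathbf 1[f_t(u)=z]M_u$ does not depend on $\gamma$, so Lemma \ref{lem:fourier} applies to it. Summing over $t$ and $z$ gives $\E_\gamma\sum_{t,z}\|Y^\gamma_{t,z}\|_\tau^2\le\delta T\Sigma$. By \eqref{eq:G} and the Cauchy--Schwarz inequality, $\Sigma\le\sqrt{V\delta T\Sigma}$. Hence $\Sigma\le\delta TV$.

The weighted norms $\|\tau^{1/(2r)}M\tau^{1/(2r)}\|_r$ are log-convex in $1/r$ \cite[Corollary 3]{beigi}. Interpolating between $r=2$ and $r=\infty$,
\[
\|\tau^{s/2}M_u\tau^{s/2}\|_{1/s}\le\|M_u\|_\tau^{2s}\,\|M_u\|_\infty^{1-2s}\le\|M_u\|_\tau^{2s}.
\]
Since $1/\alpha+s=1$, H\"older's inequality, first for the trace and then for $\E_u$, gives $|\E_u\tr\omega_uM_u|\le A\,\Sigma^s\le A(\delta TV)^s$. The tester may flip her output depending on $\gamma$, so the same bound holds for the average of the absolute advantage.
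\end{proof}

\subsection{Previous attempts}

Weak randomness can compromise QKD \cite{bouda}. Wang showed that a generator of almost full entropy is safe \cite{wang}. Other work saves the randomness of the \emph{basis}: by biasing it \cite{lca}, by repeating it (analysed for cloning attacks) \cite{lamoureux}, or by generating it pseudo-randomly. The last option has been analysed against intercept-resend attacks \cite{trushechkin} and with a computationally secure generator \cite{kon}. These schemes keep a fresh random data bit in every pulse. Fully passive sources avoid the generator by using different optics \cite{passive}. Lo used the fact that vacuum pulses reveal nothing to raise the key rate \cite{lo}.

Our tools come from channel resolvability, also called soft covering \cite{hv,aw,hcg}. For $T=V=1$, Lemma \ref{lem:cover} is an LFSR version of the bound of Cheng and Gao \cite{cg}, who also use interpolation. Fourier arguments like Lemma \ref{lem:fourier} were used for small-bias masking by Dodis and Smith and by Fehr and Schaffner \cite{ds,fs}. The closest classical model to our test is the wiretap channel of Nafea and Yener \cite{ny}, where Eve sees a chosen subset perfectly and the rest through noise. In our test the subset depends on a joint quantum measurement of all blocks. The contributions here are the reduction of QKD state preparation to this test, the treatment of adaptive openings and reused taps, and the matching limits.

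\section{Results and Discussion}\label{sec:results}

\subsection{Security of the generated settings}

\subsubsection*{Variant 1: public taps and mask}

Here Eve knows $\gamma$ from the start, so it can be written into the firmware.

\begin{theorem}\label{thm:public}
If the tester knows $\gamma$, then for every $0<s\le\frac12$, on average over $\gamma$,
\[
\Delta\le B\Big[2L\,2^{-k}\binom Nm|\X|^m\Big]^sZ_s^N .
\]
\end{theorem}

\begin{proof}
For one block, apply Lemma \ref{lem:cover} with $\omega_u=\rho_u$, $\tau=\sigma^{\otimes N}$ and the functions $x_D(u)$ with $|D|=m$. Then $T=\binom Nm$ and $V=|\X|^m$. The quantity $A$ factorizes over pulses, and its infimum over $\sigma$ is $Z_s^N$.

For $B$ blocks, replace generated blocks by ideal ones, one at a time. A tester who knows $\gamma$ can simulate all the other blocks and their openings herself. Each replacement therefore costs at most the one-block bound.
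\end{proof}

\subsubsection*{Variant 2: secret taps and mask}

Keeping $\gamma$ secret removes the factor $\binom Nm$, which is needed to reach the optimal rate. The simple replacement argument then fails. Eve may measure later blocks, which depend on $\gamma$, before she opens the present one. We deal with this by postponing all dependence on $\gamma$ until the openings.

\begin{theorem}\label{thm:secret}
If $\gamma$ is hidden from the tester until the last opening, then for every $0<s\le\frac12$,
\[
\Delta\le4B\sqrt\beta,\qquad\beta=\big[2L\,2^{-k}|\X|^m\big]^sZ_s^N .
\]
\end{theorem}

\begin{proof}
We may assume $\beta\le1$.

\emph{Step 1: one block.} Suppose the tester learns $\gamma$ just after naming $D$. Her instrument $\{\Lambda_D\}$ is independent of $\gamma$. We may take $\Lambda_D(\rho)=F_D^{1/2}\rho F_D^{1/2}$ and postpone any further processing. After the opening she holds the state $\omega_u$ below, which we compare with the state $\tau$:
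\[
\omega_u=\sum_D|D,x_D(u)\rangle\langle D,x_D(u)|\otimes\Lambda_D(\rho_u),\qquad
\tau=|\X|^{-m}\sum_{D,z}|D,z\rangle\langle D,z|\otimes\Lambda_D(\sigma^{\otimes N}).
\]
The register $z$ contributes a factor $|\X|^{ms}$ to $A$. The remaining factor is, up to a monotone function, the sandwiched divergence after the channel $\bigoplus_D\Lambda_D$. By data processing \cite[Theorem 6]{beigi}, it is at most its value for $\rho_u$ and $\sigma^{\otimes N}$. Lemma \ref{lem:cover} with $T=V=1$ now bounds her advantage by $\beta$.

\emph{Step 2: deferred blocks.} Let $e(\gamma)$ be the trace distance between $\E_ur_\gamma(u)\rho_u$ and $\E_u\rho_u$. Lemma \ref{lem:cover} with no opening gives $\E_\gamma e(\gamma)\le\delta^sZ_s^N\le\beta$. Let $|\psi_u\rangle_{QR}$ purify $\rho_u$, and put
\[
|\Psi_\gamma\rangle=2^{-L/2}\sum_u\sqrt{r_\gamma(u)}\,|u\rangle_U|\psi_u\rangle_{QR},\qquad
|\Psi\rangle=2^{-L/2}\sum_u|u\rangle_U|\psi_u\rangle_{QR}.
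\]
A generated block is equivalent to preparing $\Psi_\gamma$, sending $Q$, and measuring $U$ at the opening. An ideal block is the same with $\Psi$.

By Uhlmann's theorem and the Fuchs--van de Graaf inequality, there is a unitary $W_\gamma$ on $UR$ with $|\langle\Psi_\gamma|W_\gamma|\Psi\rangle|\ge1-e(\gamma)$. So $W_\gamma\Psi$ is within trace distance $\sqrt{2e(\gamma)}$ of $\Psi_\gamma$. Define a \emph{deferred} block by preparing $\Psi$, sending $Q$, and applying $W_\gamma$ only at the opening, just before measuring $U$. The unitary commutes with everything the tester does. By Jensen's inequality, replacing one generated block by a deferred one changes any output probability by at most $\sqrt{2\beta}$, even if she knows $\gamma$.

\emph{Step 3: replacement.} Make all blocks deferred, at cost $B\sqrt{2\beta}$. Then make them ideal in the order $j=1,\dots,B$. When block $j$ is replaced, the earlier blocks are ideal and the later ones are deferred. Nothing the tester sees of these other blocks depends on $\gamma$ until $D_j$ has been named. A one-block tester as in Step 1 can therefore simulate them. By Steps 1 and 2, the replacement costs at most $\sqrt{2\beta}+\beta$. In total, $\Delta\le B(2\sqrt{2\beta}+\beta)\le4B\sqrt\beta$.
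\end{proof}

\subsection{Optimality among all generators}

A general generator is any function from $K$ uniform bits to $\X^n$. Fix $0<q<1$ and let $m=\lfloor qN\rfloor$. Define $R^*(q)$ as the infimum of the rates $R$ for which some generators, with $N\to\infty$ and some $B=B(N)$, achieve $K\le Rn$ and $\Delta\to0$. Here $K$ counts all true random bits, including those used for the setup.

\begin{theorem}\label{thm:rate}
For every source,
\[
\chi\le R^*(q)\le\chi+q\log|\X| .
\]
For the four-diode source and $q\le e^{-\mu}$,
\[
R^*(q)=\chi(\mu)+2q .
\]
The reseeded LFSR attains the upper bound. At any rate below the respective lower bound, every generator has $\Delta\to1$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $R>\chi+q\log|\X|$. If $R\ge b$, use true bits directly. Otherwise take $k=\lceil RN\rceil$, and choose $s$ with $s^{-1}\log Z_s+q\log|\X|<R$. Then $\beta$ in Theorem \ref{thm:secret} decays exponentially in $N$. To draw $g$, try $2kN$ random monic polynomials and keep the first irreducible one. This fails with probability at most $e^{-N}$. The setup thus costs $O(N^3)$ bits. With $B=N^3$ we get $K/n\to R$ and $\Delta\to0$.

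\emph{Lower bound for the four-diode source.} Let $K\le Rn$ and $R<R'<\chi(\mu)+2q$. The tester measures all photon numbers $\nu_i$, which are independent of the settings. In each block she opens the first $m$ empty pulses, or all of them if there are fewer. The expected shortfall is at most $\sqrt N$ per block. Hence the total number $h$ of opened pulses satisfies $h/n\to q$ in probability.

Fix the photon numbers. For each seed, the pulses and the opened settings together form a pure state. The tester measures the projector $\Pi$ onto the span of these states, which has rank at most $2^K$. The generator passes with certainty.

With ideal settings her state is $\bigotimes_i\bar\rho_{\nu_i}\otimes(I/4)^{\otimes h}$. It passes with probability at most $2^{K-R'n}$ plus the total weight of its eigenvalues above $2^{-R'n}$. Draw the photon numbers, and then draw an eigenvalue $\lambda$ according to its weight. Then $-\log\lambda$ is $2h$ plus a sum of $n$ independent, identically distributed terms, whose mean is $\chi(\mu)$ by \eqref{eq:chi}. By the law of large numbers, that total weight tends to $0$ on average. Hence $\Delta\to1$.

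\emph{Lower bound for a general source.} Let $K\le Rn$ with $R<\chi$, and put $\kappa=(\chi-R)/4$. The quantum Stein lemma \cite{hp} gives projectors $\Pi_{x,r}$ on $r$ copies with $\tr\Pi_{x,r}\rho_x^{\otimes r}\to1$ and, for large $r$, $\tr\Pi_{x,r}\bar\rho^{\otimes r}\le2^{-r(D(\rho_x\|\bar\rho)-\kappa)}$. Call a string $\mathbf x\in\X^n$ typical if its letter frequencies are within $\zeta$ of $p$. For small fixed $\zeta>0$, tensoring these projectors gives a projector $\Pi_{\mathbf x}$ for each typical string with, uniformly,
\[
\tr\Pi_{\mathbf x}\rho_{\mathbf x}\to1,\qquad\tr\Pi_{\mathbf x}\bar\rho^{\otimes n}\le2^{-n(\chi-2\kappa)} .
\]
Let $S$ be the sum of $\Pi_{\mathbf x}$ over the at most $2^K$ typical outputs of the generator. Let $P$ be the spectral projector of $S$ on $[2^{-\kappa n},\infty)$. Then $\tr P\bar\rho^{\otimes n}\le2^{\kappa n}\tr S\bar\rho^{\otimes n}\le2^{-\kappa n}$. For a typical output, $\|(I-P)\Pi_{\mathbf x}\|_\infty^2\le\|(I-P)S(I-P)\|_\infty\le2^{-\kappa n}$, so
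\[
\|(I-P)\sqrt{\rho_{\mathbf x}}\|_2\le\|(I-\Pi_{\mathbf x})\sqrt{\rho_{\mathbf x}}\|_2+2^{-\kappa n/2}\to0 .
\]
The tester measures $P$ and also opens $m$ uniformly random positions in each block. She outputs $1$ if $P$ occurs or if the opened frequencies differ from $p$ by more than $\zeta/2$. With ideal settings both events have vanishing probability. A typical output of the generator causes the first with probability tending to one. An atypical output causes the second, by Chebyshev's inequality. Hence $\Delta\to1$.
\end{proof}

\subsection{Hardware requirements}

By Theorem \ref{thm:public} with $s=\frac12$ and the bound $\binom Nm\le(eN/m)^m$, the error per block is at most $2^{-64}$ whenever
\begin{equation}\label{eq:k}
k\ge2N\log Z_{1/2}+m\log\frac{eN|\X|}{m}+\log(2L)+128 .
\end{equation}
Table \ref{tab} evaluates \eqref{eq:Zlaser} and \eqref{eq:k} for three transmitters. These are values of the formulas; no circuit was synthesized or simulated.

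\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Source & $b$ & $|\X|$ & $m$ & $2\log Z_{1/2}\le$ & $k$ & Entropy of a setting & True bits per pulse\\\hline
Four diodes, $\mu=0.1$ & 2 & 4 & 48 & 0.1158 & 1620 & 2 & 0.198\\\hline
Four diodes, $\mu=0.5$ & 2 & 4 & 112 & 0.5153 & 5450 & 2 & 0.666\\\hline
Decoy-state BB84 & 4 & 12 & 80 & 0.5794 & 5830 & 3.5 & 0.712\\\hline
\end{tabular}
\caption{Sufficient register lengths with public taps, for $N=8192$ and $B=2^{24}$, giving $\Delta\le2^{-40}$. The decoy source has intensities $0.5,0.1,0$ with probabilities $\frac12,\frac14,\frac14$, and uniform bit and basis.}
\label{tab}
\end{table}

The quotas suit a total loss of 20 dB. Suppose clicks are independent, with probability at most $0.01$ times the mean intensity. The mean number of clicks per block is then at most $\lambda=8.2$, $41.0$ and $22.6$ in the three rows. The Chernoff bound $e^{-\lambda}(e\lambda/(m+1))^{m+1}$ shows that rule (iii) aborts the whole run with probability below $10^{-11}$.

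The circuit needs $k$ flip-flops for the register, $k$ more to collect the next seed, at most $k$ XOR gates, and $L\le32768$ bits of read-only memory for the mask. For comparison, the Artix-7 35T used in Ref.~\cite{source} has 41,600 flip-flops.

\subsection{Application of the reseeded LFSR in QKD}

A protocol is $\varepsilon$-secure if, under every attack, its output is within trace distance $\varepsilon$ of the state obtained by replacing both keys, in runs that do not abort, by one fresh uniform key.

\begin{corollary}\label{cor}
An $\varepsilon$-secure $m$-sparse protocol is $(\varepsilon+2\Delta)$-secure when its settings come from the reseeded LFSR, with $\Delta$ bounded by Theorem \ref{thm:public} or \ref{thm:secret}. Its key length formula is unchanged. Under any attack, and on the honest channel, the joint law of its abort decision and key length changes by at most $\Delta$ in total variation.
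\end{corollary}

\begin{proof}
A tester can play Eve, Bob and Alice's post-processing, because Alice needs only the opened settings. She can then apply any measurement to the keys, the transcript and Eve's system. So the final states for the two kinds of settings are within trace distance $\Delta$. Replacing the keys is a channel, so the two idealized states are also within $\Delta$. The triangle inequality completes the proof.
\end{proof}

The corollary uses nothing about the original security proof. Theorem \ref{thm:rate} is optimal for such substitutions, but one might hope to do much better with a protocol designed around its generator. The next bound limits this possibility.

\begin{theorem}\label{thm:key}
Let Alice send laser pulses, phase-randomized or not, whose string of settings $\mathbf X$ is a function of $K$ random bits. Allow Alice and Bob any local operations, any further private randomness and any authenticated public discussion, but no shared key. Suppose their protocol makes an $\ell$-bit key, is $\varepsilon_1$-secure, and aborts with probability at most $\varepsilon_2$ on a pure-loss line of transmittance $\eta$. Then, with $\varepsilon=\varepsilon_1+\varepsilon_2\le\frac12$,
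\[
(1-2\varepsilon)\,\ell\le\eta K+3 .
\]
\end{theorem}

\begin{proof}
First let $\eta=a/J$ be rational. Eve divides every pulse into $J$ parts. For coherent states she uses a balanced beam splitter. For phase-randomized pulses she measures the photon number and assigns each photon to a random part, which gives independent Poisson numbers. Let $Q_i$ collect the $i$th parts of all pulses. Given $\mathbf X$, the systems $Q_1,\dots,Q_J$ are independent and in identical states. Eve keeps $J-a$ of them and merges the others for Bob, who receives exactly the output of the lossy line.

Put $f(j)=I(\mathbf X;Q_1\cdots Q_j)$. All entropies are finite because the energy is finite. The increment
\[
f(j+1)-f(j)=H(Q_{j+1}|Q_1\cdots Q_j)-H(Q_1|\mathbf X)
\]
is nonincreasing in $j$, by symmetry and strong subadditivity. As $f(0)=0$ and $f(J)\le K$,
\[
I(\mathbf X;\mathrm{Bob}\,|\,\mathrm{Eve})\le f(J)-f(J-a)\le\frac aJf(J)\le\eta K .
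\]
For irrational $\eta$, take $a/J>\eta$, discard the excess light, and let $a/J\downarrow\eta$.

Conditional mutual information does not increase under local operations or under public messages copied to Eve \cite{christandl}. So the final keys $Y_A,Y_B$ satisfy $I(Y_A;Y_B|E)\le\eta K$, where $E$ is Eve's final system. Set both keys to zero on abort. The final state is then within $\varepsilon$ of a perfect key. Continuity of the conditional entropy of a classical register \cite{winter} gives $H(Y_A|E)\ge(1-\varepsilon)\ell-2$. Fano's inequality gives $H(Y_A|Y_BE)\le\varepsilon\ell+1$. Subtracting proves the claim.
\end{proof}

\emph{A fixed seed.} The generators of Ref.~\cite{source} have at most 258 bits of state, or 516 if each select line has its own copy. At $\eta=0.01$ and $\varepsilon\le0.01$, Theorem \ref{thm:key} allows at most 8 secret bits per seeding, however many pulses are sent. Passing the NIST suite does not conflict with this. The XOR of two LFSRs obeys the linear recurrence given by the product of their polynomials. The default linear complexity test uses 500-bit blocks, whose typical complexity is about 250. The total lengths reported to fail (up to 240) and to pass (257 and 258) lie on the two sides of this value.

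\emph{Approaching the limit.} Take decoy-state BB84 with three intensities, and let the probabilities of the test basis and of the decoys, and the weak decoy intensity, tend to zero. On the pure-loss line its key rate tends to $\eta\mu e^{-\mu}$ per pulse \cite{lca,decoy}. With independent settings it spends at least one true bit per pulse, so it gives at most $\eta/e$ secret bits per true bit.

In the same limit $\chi\to1-e^{-\mu}\le\mu$, and the click probability is at most $\eta\mu$. Take $q$ just above $\eta\mu$. With $B=N^3$, rule (iii) aborts with vanishing probability. By Theorem \ref{thm:rate} and Corollary \ref{cor}, the reseeded LFSR then comes arbitrarily close to
\begin{equation}
\frac{\eta\mu e^{-\mu}}{\mu+\eta\mu\log12}=\eta\,\big(1-O(\mu+\eta)\big)
\end{equation}
secret bits per true random bit, or better. By Theorem \ref{thm:key}, no protocol with laser pulses and no generator can exceed $\eta$.

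\section{Outlook}\label{sec:outlook}

The following points delimit the results and suggest further work.
\begin{enumerate}
\item We count only the randomness of Alice's settings. Bob's basis choice, the hashing seeds and the laser's phase randomization are supplied as in the original protocol.
\item The states $\rho_x$ must include everything that leaves the transmitter. A further leak of $l$ qubits per block, in a state depending only on that block's settings, is covered by adding $l$ to $k$. Indeed, replacing $\tau$ by $\tau\otimes I/2^l$ multiplies $A$ in Lemma \ref{lem:cover} by at most $2^{sl}$. Physical correlations between blocks are not treated.
\item The taps and mask must really be drawn at random, since the bounds are averages over $\gamma$. We do not give a single certified choice, or one with few taps.
\item For general sources, including decoy sources, $R^*(q)$ is determined only to within $q\log|\X|$. Likewise, Theorem \ref{thm:key} is shown to be tight only as $\mu,\eta\to0$.
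\end{enumerate}

\section{Conclusion}\label{sec:conclusion}

An LFSR with random taps, a fixed mask and periodic reseeding can choose all the settings of a QKD transmitter with information-theoretic security and no change in key length. Its true-randomness rate is the Holevo information of the source plus a term for the detected pulses. For the four-diode BB84 transmitter the rate $\chi(\mu)+2q$ is exactly the minimum for any substitute generator. Registers of a few thousand bits already reduce the demand by factors of three to ten. Reseeding cannot be avoided, because each true random bit yields at most $\eta$ bits of key.

\begin{thebibliography}{99}
\bibitem{source} P. Chandravanshi, J. K. Meka, V. Mongia, R. P. Singh, and S. Prabhakar, LFSR based RNG on low cost FPGA for QKD applications, arXiv:2307.16431.
\bibitem{lim} C. C. W. Lim, M. Curty, N. Walenta, F. Xu, and H. Zbinden, Phys. Rev. A \textbf{89}, 022307 (2014).
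\bibitem{ml} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, and M. Tomamichel, J. Math. Phys. \textbf{54}, 122203 (2013).
\bibitem{aghp} N. Alon, O. Goldreich, J. H\aa stad, and R. Peralta, Random Struct. Algorithms \textbf{3}, 289 (1992).
\bibitem{krawczyk} H. Krawczyk, LFSR-based hashing and authentication, CRYPTO 1994.
\bibitem{shoup} V. Shoup, \emph{A Computational Introduction to Number Theory and Algebra}, 2nd ed. (Cambridge University Press, 2009), Chap. 19.
\bibitem{beigi} S. Beigi, Sandwiched R\'enyi divergence satisfies data processing inequality, arXiv:1306.5920.
\bibitem{bouda} J. Bouda, M. Pivoluska, M. Plesch, and C. Wilmott, Phys. Rev. A \textbf{86}, 062308 (2012).
\bibitem{wang} X.-B. Wang, Perfect random number generator is unnecessary for secure quantum key distribution, arXiv:quant-ph/0405182.
\bibitem{lca} H.-K. Lo, H. F. Chau, and M. Ardehali, J. Cryptology \textbf{18}, 133 (2005).
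\bibitem{lamoureux} L.-P. Lamoureux, H. Bechmann-Pasquinucci, N. J. Cerf, N. Gisin, and C. Macchiavello, Reduced randomness in quantum cryptography with sequences of qubits encoded in the same basis, arXiv:quant-ph/0507058.
\bibitem{trushechkin} A. S. Trushechkin, P. A. Tregubov, E. O. Kiktenko, Y. V. Kurochkin, and A. K. Fedorov, Quantum key distribution protocol with pseudorandom bases, arXiv:1706.00611.
\bibitem{kon} W. Y. Kon \emph{et al.}, Quantum authenticated key expansion with key recycling, arXiv:2409.16540.
\bibitem{passive} W. Wang \emph{et al.}, Phys. Rev. Lett. \textbf{130}, 220801 (2023).
\bibitem{lo} H.-K. Lo, Getting something out of nothing, arXiv:quant-ph/0503004.
\bibitem{hv} T. S. Han and S. Verd\'u, IEEE Trans. Inf. Theory \textbf{39}, 752 (1993).
\bibitem{aw} R. Ahlswede and A. Winter, IEEE Trans. Inf. Theory \textbf{48}, 569 (2002).
\bibitem{hcg} M. Hayashi, H.-C. Cheng, and L. Gao, Resolvability of classical-quantum channels, arXiv:2410.16704.
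\bibitem{cg} H.-C. Cheng and L. Gao, Error exponent and strong converse for quantum soft covering, arXiv:2202.10995.
\bibitem{ds} Y. Dodis and A. Smith, Correcting errors without leaking partial information, STOC 2005.
\bibitem{fs} S. Fehr and C. Schaffner, Randomness extraction via $\delta$-biased masking in the presence of a quantum attacker, TCC 2008.
\bibitem{ny} M. Nafea and A. Yener, A new wiretap channel model and its strong secrecy capacity, arXiv:1701.07007.
\bibitem{hp} F. Hiai and D. Petz, Commun. Math. Phys. \textbf{143}, 99 (1991).
\bibitem{christandl} M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim, and R. Renner, Unifying classical and quantum key distillation, TCC 2007.
\bibitem{winter} A. Winter, Commun. Math. Phys. \textbf{347}, 291 (2016).
\bibitem{decoy} X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, Practical decoy state for quantum key distribution, arXiv:quant-ph/0503005.
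\end{thebibliography}

\end{document}
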